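\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\fp}{\operatorname{f.p.}\!\int}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{Determinants of Classical Pseudodifferential Operators on Lie Manifolds}
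\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the zeta-regularized determinant, the resolvent and heat trace expansions, and the formula $\det(A,A_0)=\det A/\det A_0$ from $SG$-operators to the calculi of Monthubert and of Ammann, Lauter and Nistor. The expansions hold for parameter-elliptic operators of every positive real order on Lie manifolds satisfying a growth condition. For $b$-structures with corners, edge structures and all structures of subexponential growth, a spectral cut in $L^2$ suffices to define the determinant. In general a spectral gap is needed, and we find the optimal one for operators of Laplace type. On certain flat Lie manifolds the determinant of $\Delta+c$ exists for no $c$. For $SG$-operators we obtain complete expansions for all orders $\mu>0$, $m\ge0$.
\end{abstract}

\maketitle

\section{Introduction}

The regularized determinant of Ray and Singer \cite{RS} rests on Seeley's work on complex powers \cite{See}. For an invertible elliptic operator $A$ of positive order on a closed manifold, with a suitable spectral cut, $\zeta_A(z)=\tr A^{-z}$ continues meromorphically to $\C$ without a pole at the origin. One sets
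\begin{equation}\label{eq:det}
\det A=\exp\big(-\zeta_A'(0)\big).
\end{equation}
On a noncompact manifold the powers are usually not of trace class. M\"uller \cite{Mul} therefore compared two operators. He defined $\det(A,A_0)$ by applying \eqref{eq:det} to
\begin{equation}\label{eq:relzeta}
\zeta(z;A,A_0)=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}\tr\big(e^{-tA}-e^{-tA_0}\big)\,dt .
\end{equation}

Maniccia, Schrohe and Seiler \cite{MSS} replaced the trace by a finite-part integral $\TR$ and so defined $\det A$ for $SG$-operators with symbols in $S^{\mu,m}_\cl$, $\mu>0$, $m\ge0$, which are parameter-elliptic in a sector
$$\Lambda=\Lambda(\theta)=\{re^{i\gamma}: r\ge0,\ \theta\le\gamma\le2\pi-\theta\},\qquad 0<\theta<\pi.$$
For $\mu\in\N$ and $m=0$ they expanded the regularized resolvent and heat traces and proved, for positive self-adjoint operators, that
\begin{equation}\label{eq:ratio}
\det(A,A_0)=\frac{\det A}{\det A_0}.
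\end{equation}
They asked to what extent these results hold for the calculi of Ammann, Lauter and Nistor \cite{ALN} and of Monthubert \cite{Mon}. This is the question we take up.

We call a Lie manifold $M$ \emph{tame} if the vector fields on $M$, including those transversal to the boundary, can be lifted to the square of the interior so that each lift costs a factor $w(q,p)$ growing at most exponentially in the distance $d(q,p)$. The $b$-structure on a manifold with corners, which underlies Monthubert's calculus, is tame. So are the edge and fibred cusp structures, among them the asymptotically hyperbolic and the scattering structure. On a tame Lie manifold we obtain complete expansions of $\TR(A-\lambda)^{-N}$ and $\TR e^{-tA}$ for every classical parameter-elliptic operator of real order $\mu>0$ (Theorem \ref{thm:trace}).

The determinant is more delicate. It involves the resolvent down to $\lambda=0$, where the kernel may have little regularity at the boundary, while the finite-part integral needs slightly more than $\nu$ derivatives, with $\nu$ determined by the volume form. We show that the absence of $L^2$-spectrum in $\Lambda$ is nevertheless sufficient for all the structures just named, and whenever $w$ grows subexponentially. On any tame Lie manifold a large spectral gap is sufficient. For $w=e^{hd}$ and operators of Laplace type the condition is
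\begin{equation}\label{eq:gap}
A\ge c>(\nu h/2)^2 .
\end{equation}
In all these cases $\det A$ exists and \eqref{eq:ratio} holds, without self-adjointness except in \eqref{eq:gap} (Theorems \ref{thm:adm}--\ref{thm:rel}). For subexponential $w$ we also allow orders $m\ge0$ at infinity (Theorem \ref{thm:m}). This removes the restrictions $\mu\in\N$ and $m=0$ from the results of \cite{MSS} on $\R^n$.

For arbitrary Lie manifolds the answer is negative. Let $M_\alpha$ be the compactified quotient of $\R^3$ by a screw motion with irrational angle $2\pi\alpha$, and let
\begin{equation}\label{eq:beta}
s_k=2|\sin\pi k\alpha|,\qquad \beta=\limsup_{k\to\infty}\frac1k\log\frac1{s_k}\in[0,\infty].
\end{equation}
We prove that $\det(\Delta+c)$ exists for $c>4\beta^2$ and does not exist for $0<c<4\beta^2$, not even by analytic continuation in $c$ (Theorem \ref{thm:flat}). In this family the trace expansions hold for all operators exactly when $M_\alpha$ is tame. A spectral cut is always sufficient for the determinant exactly when $w$ can be taken subexponential. The constant in \eqref{eq:gap} is optimal.

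Complex powers in these calculi were constructed by Ammann, Lauter, Nistor and Vasy \cite{ALNV} and by Vassout \cite{Vas}, but without the boundary regularity that $\TR$ requires. The behaviour of the resolvent is raised as a problem in \cite[Question 8]{DS}. So \cite{So1,So2} studied the transverse regularity of heat kernels on groupoids; Bohlen and Schrohe \cite{BS} assume it, see also \cite{Boh}. Renormalized heat traces and determinants of geometric operators in particular geometries appear in \cite{Alb,Gui,Has,Mel,She,Tal}. Loya \cite{Loy} treats heat kernels and complex powers of pseudodifferential operators by kernel methods, and Battisti and Coriasco \cite{BC} study the zeta function of $SG$-operators with $m>0$. The manifolds $M_\alpha$ are the Melvin models of string theory. Kutasov, Marklof and Moore \cite{KMM} observed that small denominators can make their partition sums diverge.

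We do not have a necessary and sufficient condition for general Lie manifolds, and we treat $m\neq0$ only for subexponential $w$. The uniqueness of $\TR$ is not discussed.

\section{The Finite-part Integral, Tame Lie Manifolds and Regular Operators}

\subsection{The Finite-part Integral}
Let $(M,\cV)$ be a Lie manifold in the sense of \cite{ALN}. Thus $M$ is a compact connected $n$-manifold with corners, with interior $M_0$ and defining functions $\rho_H$ for the boundary hypersurfaces $H$. The Lie algebra $\cV$ consists of vector fields tangent to the boundary. It is a finitely generated projective $C^\infty(M)$-module and contains all fields with compact support in $M_0$.

A metric on the associated bundle gives a complete metric $g$ on $M_0$, with distance $d$, volume form $dv$ and Sobolev spaces $H^s$. As in \cite{ALN}, the injectivity radius is assumed positive, so that the geometry is bounded. We also assume that $dv$ is $\prod_H\rho_H^{-\kappa_H-1}$ times a smooth density on $M$, with $\kappa_H\in\N_0$, and put
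$$\rho=\prod_H\rho_H,\qquad \nu=\max_{p\in M}\sum_{H\ni p}\kappa_H .$$
All operators may be matrix-valued.

\begin{definition}
Let $f$ be bounded and continuous on $M_0$. Suppose that $\int\rho^sf\,dv$ continues meromorphically from large $\re s$ to a connected neighbourhood of $[0,\infty)$. Then $\fp f$ denotes its constant Laurent coefficient at $s=0$. If an operator $B$ has a continuous kernel, we write $K_B$ for the restriction to the diagonal and let $\TR B=\fp\tr K_B$, when this exists.
\end{definition}

On the radial compactification of $\R^n$, with $\rho=1/|x|$ for $|x|\ge1$, polar coordinates show that this is the functional of \cite{MSS}.

\begin{lemma}\label{lem:fp}
\textup{a)} The finite-part integral is a continuous functional on the H\"older space $C^{\nu+\eps}(M)$ for each $0<\eps<1$.

\textup{b)} If $f$ is integrable, then $\fp f=\int f\,dv$ whenever the left side exists. If $B$ is of trace class, then $\TR B=\tr B$ whenever the left side exists.
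\end{lemma}

\begin{proof}
a) Localize to a corner chart with normal variables $x_i\in[0,1)$. In each of them use
\begin{equation}\label{eq:parts}
\int_0^1x^{s-\kappa-1}f\,dx=\prod_{j=0}^{k-1}\frac1{\kappa-j-s}\int_0^1x^{s-\kappa+k-1}f^{(k)}\,dx
\end{equation}
with $k=\kappa$. This leaves $\int\prod x_i^{s-1}u$ with $u\in C^\eps$. Let $r_i$ denote restriction to $x_i=0$, and expand $u=\prod_i(r_i+(1-r_i))u$. The term with the factors $1-r_i$, $i\in S\ne\emptyset$, is independent of the other normal variables. It is $O(\min_Sx_i^\eps)$, hence $O(\prod_Sx_i^{\eps/n})$. The integral is therefore meromorphic in $\re s>-\eps/n$, with continuous dependence on $u$.

b) The first claim follows by dominated convergence. For the second, $\int\chi\tr K_B\,dv=\tr(\chi B)$ for $\chi\in C_c^\infty(M_0)$. So $\tr K_B$ is integrable, with integral $\tr B$.
\end{proof}

\subsection{Tame Lie Manifolds}
A \emph{gauge} is a concave function $\phi$ on $[0,\infty)$ with $\log(1+t)\le\phi(t)\le t$. We put $\varpi(q,p)=e^{\phi(d(q,p))}$. A \emph{weight} is a function $w\ge1$ on $M_0\times M_0$ which is bounded on the diagonal and satisfies $w(q,p)\le C\varpi(q,q')^Cw(q',p)$. The powers of $\varpi$ are examples. We regard $p$ as a parameter. Operators and elements of $\cV$ act in $q$, and $w^aH^s$ means $w(\cdot,p)^aH^s$.

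Let $T_1,\dots,T_L$ be smooth vector fields on $M$ which span $TM$ everywhere, including the directions transversal to the boundary. A \emph{lift} of $T_i$ is a smooth vector field
$$\wt T_i=T_i+W_i\quad\text{on }M_0\times M_0,$$
where $T_i$ acts in $p$, $W_i(q,p)$ acts in $q$, and $W_i(p,p)=T_i(p)$. Thus $\wt T_i$ is tangent to the diagonal. Let $\cO^k$ be the space of smooth $f$ on $M_0\times M_0$ such that $Df=O(w^{k+j})$ for every product $D$ of elements of $\cV$ and $j$ lifts, in any order.

\begin{definition}
$(M,\cV)$ is \emph{tame}, with gauge $\phi$ and weight $w$, if there are lifts with the following properties.
\begin{itemize}
\item[(T0)] $W_i=\sum_lb_lX_l$ with $X_l\in\cV$. For every product $D$ of elements of $\cV$ and $j$ of the fields $T_i$, we have $Db_l=O(\varpi^{C_j})$, locally uniformly in $p\in M_0$.
\item[(T1)] $f(q)\in\cO^0$ for all $f\in C^\infty(M)$.
\item[(T2)] $[\wt T_i,\cV]\subset\cO^1\cdot\cV$.
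\end{itemize}
\end{definition}

Condition (T0) only serves to justify formal manipulations. We can always replace $w$ by $\varpi^h$ with $h$ large.

The uniform calculus $\Psi^\mu_\phi$, whose kernels decay faster than all powers of $\varpi$, is recalled in the Appendix. For a family $B$ of operators depending on $p$ put $\ad_iB=[\wt T_i,B]$. We write $\ad^\alpha$ and $T^\alpha$ for products of $|\alpha|$ factors.

\begin{definition}
A classical operator $A\in\Psi^\mu_\phi$ is \emph{regular} if, for each $\alpha$, the family $w^{-|\alpha|}\ad^\alpha A$, $p\in M_0$, is bounded in $\Psi^\mu_\phi$.
\end{definition}

\begin{proposition}\label{prop:reg}
On a tame Lie manifold, every operator in the calculus $\Psi^\mu_{\cl,\cV}(M_0)$ of \cite{ALN} is regular.
\end{proposition}

The proof is given in Section \ref{sec:comm}.

\subsection{Examples}
The first of the following structures gives Monthubert's compactly supported calculus on manifolds with embedded corners. For the next two see \cite{Maz,MM}.

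\begin{proposition}\label{prop:ex}
The following Lie structures are tame.
\begin{itemize}
\item[a)] The $b$-structure, consisting of all fields tangent to the boundary of a manifold with corners. Here $\phi(t)=t$ and $\nu=0$.
\item[b)] The edge structure. Here $\partial M=\{x=0\}$ is smooth and fibred over a base of dimension $n'$, and $\cV$ consists of the fields tangent to the fibres. We have $\phi(t)=t$ and $\nu=n'$.
\item[c)] The fibred cusp structure, consisting of the fields $X$ in \textup{b)} with $Xx\in x^2C^\infty(M)$. Here $\phi(t)=\log(1+t)$ and $\nu=n'+1$.
\item[d)] The radial compactification of $\R^n$, with $\phi(t)=\log(1+t)$ and with lifts for which all operators with symbols in $S^{\mu,0}_\cl$ are regular.
\end{itemize}
\end{proposition}

\begin{proof}
In a)--c) we exhibit a filtered algebra $C^\infty(M\times M)=\cF^0\subset\cF^1\subset\cdots$, generated by $\cF^1$, whose generators are bounded by a weight. The filtration is preserved by $\cV$ and raised by at most two by the lifts, and $[\wt T_i,\cV]\subset\cF^2\cV$. This gives (T1) and (T2), and (T0) is clear from the formulas. A field $T$ tangent to the boundary with $[T,\cV]\subset\cV$ is always lifted by $W(q,p)=T(q)$.

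a) Let $\cF^j$ be the polynomials of degree at most $j$ in the functions $\tau_H=\rho_H(q)/\rho_H(p)\le e^{Cd(q,p)}$. Only the normal directions remain to be lifted. Choose $N_H$ tangent to the other hypersurfaces, with $N_H\rho_H=1$ on $H$, and lift it by $W=\tau_HN_H(q)$. There are smooth $f$ with $\rho_HN_H\rho_{H'}/\rho_{H'}=\delta_{HH'}+\rho_Hf$. Hence
$$\wt N_H\tau_{H'}=\tau_{H'}\big(\tau_Hf(q)-f(p)\big)\in\cF^2 .$$
Moreover $[\rho_HN_H,\cV]\subset\rho_H\cV$, so that $[\wt N_H,\cV]\subset\cF^1\cV$.

b) Let $S\subset\partial M\times\partial M$ be the set of pairs in the same fibre, and $\cI\subset C^\infty(M\times M)$ its vanishing ideal. Put $\cF^j=x_p^{-j}\cI^j$, where $x_p=x(p)$. Choose generators $g_i$ of $\cI$, with $x_p$ among them, and let
$$w=x_p^{-1}\Big(\sum g_i^2\Big)^{1/2}.$$
Since $\cV$ preserves $\cI$, this is a weight. The fields which preserve the fibration normalize $\cV$, and their lifts preserve each $\cF^j$. They span all directions except the normal one.

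Take a collar chart with base coordinates $y$, over which the fibration is trivial. Let $\chi,\chi'$ be cut-offs in $(x,y)$, with $\chi'=1$ near $\operatorname{supp}\chi$. Let $E=x\partial_x+(y-y_p)\cdot\partial_y$, acting in $q$, and lift $\chi\partial_x$ to
$$\wt T=\chi(p)\,x_p^{-1}\big(x_p\partial_{x_p}+\chi'(q)E\big).$$
Near $S$ the field $\mathcal E$ in parentheses is the Euler field of $S$. So $\chi(p)(\mathcal E-j)\cI^j\subset\cI^{j+1}$, which says that $\wt T\cF^j\subset\cF^{j+1}$. The field $\chi'E$ normalizes $\cV$. Near $S$ it commutes with $x\partial_x$, $x\partial_y$ and the fibre fields, and it maps smooth functions into $\cI$. Hence $[\wt T,\cV]\subset\cF^1\cV$.

c) Adjoin $v=1/x_q-1/x_p$ to the generators in b), with degree one. As $1/x$ is Lipschitz, $v=O(d)$ and $\tau=x_q/x_p=1-x_qv=O(1+d)$. Functions on the base have gradient $O(x)$, so integration along a geodesic gives $\cF^1=O((1+d)^2)$. For the tangential directions use fibre-preserving fields with $Tx=0$ near the boundary. Lift $\chi\partial_x$ to
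$$\wt T'=\chi(p)\big(\partial_{x_p}+x_p^{-2}\chi'(q)\,xE\big)=\wt T-\chi(p)\chi'(q)\,\tau vE .$$
The second form shows that $\wt T'$ raises the degree of the old generators by at most two. The first gives $\wt T'v=x_p^{-2}\chi(p)(1-\chi'(q))\in\cF^2$. In the coordinates $u=(1,y)/x$, the structure $\cV$ is spanned by $\partial_u$ and the fibre fields, and $xE=-(1,y_p)\cdot\partial_u$ commutes with these. Since $xE$ maps smooth functions into $\cI^2$, we get $[\wt T',\cV]\subset\cF^2\cV$.

d) Let $W(q,p)$ be the constant vector $T(p)$. Then $\wt T$ is $T$ acting at fixed $y=q-p$, and it commutes with $\partial_q$. For $f\in C^\infty(M)$ we have
\begin{equation}\label{eq:transl}
T^\alpha\partial_y^\gamma f(p+y)=O(\langle y\rangle^{2|\alpha|}).
\end{equation}
If $|y|$ is small compared with $|p|$, this follows from the form $(x,x')\mapsto(x,x'+xy')/(1+xy_1)$ of a translation in projective coordinates. Otherwise it follows because the coefficients of $T$ are symbols of order two. The same estimate holds for $f$ with values in $S^\mu(\R^n_\xi)$. So we may take $w=(1+d)^2$.
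\end{proof}

\section{The Resolvent and the Asymptotics of its Regularized Trace}\label{sec:res}

In this section and the next, $M$ is tame, $A$ is a regular $\Lambda$-elliptic operator of real order $\mu>0$, and $N>n/\mu$ is an integer. We write $R(\lambda)=(A-\lambda)^{-1}$, and $K_N(p,\lambda)$ for the kernel of $R(\lambda)^N$ on the diagonal. Note that $A$ is also elliptic with respect to a slightly larger sector.

\begin{theorem}\label{thm:trace}
$\TR(A-\lambda)^{-N}$ exists for large $\lambda\in\Lambda$, and as $|\lambda|\to\infty$ in $\Lambda$
\begin{equation}\label{eq:exp}
\TR(A-\lambda)^{-N}\sim\sum_{j=0}^\infty c_j(-\lambda)^{\frac{n-j}\mu-N}+\sum_{l=1}^\infty\big(c_l'\log(-\lambda)+c_l''\big)(-\lambda)^{-l-N},
\end{equation}
where $c_l'=0$ unless $l\mu\in\N$. If $\theta<\pi/2$, then $\TR e^{-tA}$ exists for all $t>0$, and as $t\to0$
\begin{equation}\label{eq:heat}
\TR e^{-tA}\sim\sum_{j=0}^\infty a_jt^{\frac{j-n}\mu}+\sum_{l=1}^\infty(a_l'\log t+a_l'')\,t^l .
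\end{equation}
\end{theorem}

We derive this from a statement about the kernel.

\begin{theorem}\label{thm:kernel}
For every $k$, the function $K_N(\cdot,\lambda)$ lies in $C^k(M)$ for all sufficiently large $\lambda\in\Lambda$. It has an expansion of the form \eqref{eq:exp} in $C^k(M)$, with coefficients in $C^\infty(M)$.
\end{theorem}

The expansion in the supremum norm needs only bounded geometry, see Lemma \ref{lem:unif}. We combine it with bounds in the norms $\|f\|_k=\max_{|\alpha|\le k}\|T^\alpha f\|_\infty$ of $W^{k,\infty}(M)$.

\begin{proposition}\label{prop:deriv}
Let $k\in\N_0$.

\textup{a)} There is $r_k$ such that $\|K_N(\cdot,\lambda)\|_k$ is bounded for $\lambda\in\Lambda$, $|\lambda|\ge r_k$.

\textup{b)} Let $U$ be a connected open subset of the resolvent set which contains all large $\lambda\in\Lambda$. Suppose that $R(\lambda)$ is bounded on $w^aL^2$ for $|a|\le k/2$, uniformly in $p$ and locally uniformly in $\lambda\in U$. Then, near each compact subset of $U$, $K_N$ is holomorphic with values in $C^{k+\eps}(M)$ for some $\eps>0$.
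\end{proposition}

\begin{proof}
a) Take $\lambda$ so large that Lemma \ref{lem:weights}\,a) applies to the finitely many weights and Sobolev orders below. By (T0), $\wt T_i$ acts on differentiable functions of $p$ with values in $\varpi^aH^s$, losing one derivative and a fixed power of $\varpi$. On such functions we may compute $\ad_iR=-R(\ad_iA)R$. By iteration, $\ad^\alpha R^N$ is a linear combination of products of factors $R$ and $\ad^\gamma A$. In each product the $|\gamma|$ add up to $|\alpha|$, and there are $N$ more factors of the first kind than of the second.

By regularity, $\ad^\gamma A$ maps $w^aH^{s+\mu}$ to $w^{a+|\gamma|}H^s$. For $|\alpha|\le k$ each product therefore defines an operator
\begin{equation}\label{eq:map}
w^{-k/2}H^{-N\mu/2}\longrightarrow w^{k/2}H^{N\mu/2},
\end{equation}
bounded uniformly in $p$ and $\lambda$. Only the weights $w^a$ with $|a|\le k/2$ occur in this estimate. Since $N\mu/2>n/2$ and $w(p,p)$ is bounded, the kernel of the product is bounded at $(p,p)$. The kernels are locally equicontinuous in their two variables and continuous in $p$ as distributions, so they are jointly continuous.

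If a family $B$ has the kernel $k(q,q';p)$, then $\ad_iB$ has the kernel
$$\big(T_i+W_i(q,p)+W_i(q',p)+\dv W_i(q',p)\big)k .$$
When both kernels are continuous, $k$ is differentiable along the flow of the vector field in this formula. That field is tangent to $q=q'=p$. With $K_B(p)=k(p,p;p)$ we obtain
$$T_iK_B=K_{\ad_iB}-\dv W_i(p,p)\,K_B .$$
In a local orthonormal frame $Y_l\in\cV$ we have $\dv W_i=-\sum g([W_i,Y_l],Y_l)$. So $\dv W_i\in\cO^1$, and all $T$-derivatives of $\dv W_i(p,p)$ are bounded. Hence $T^\alpha K_N=\Phi_\alpha$, where $\Phi_\alpha(p,\lambda)$ is a combination, with bounded coefficients independent of $\lambda$, of the kernels of the above products at $(p,p)$. This proves a).

b) Fix a large $\lambda_0\in\Lambda$. The identity
$$R(\lambda)=\sum_{i<2l}(\lambda-\lambda_0)^iR(\lambda_0)^{i+1}+(\lambda-\lambda_0)^{2l}R(\lambda_0)^lR(\lambda)R(\lambda_0)^l$$
shows that $R(\lambda)$ maps $w^aH^s$ to $w^aH^{s+\mu}$ for $|a|\le k/2$ and $\lambda\in U$. By \eqref{eq:map}, the functions $\Phi_\alpha(p,\cdot)$, $|\alpha|\le k$, are holomorphic on $U$ and locally bounded, uniformly in $p$. The identity $T^\alpha K_N=\Phi_\alpha$ of distributions persists on $U$ by analytic continuation.

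Let $|p-p'|$ be the distance in a smooth metric on the compact manifold $M$. The holomorphic function $\Phi_\alpha(p,\cdot)-\Phi_\alpha(p',\cdot)$ is $O(1)$ on compact subsets of $U$. By a) with $k+1$, it is $O(|p-p'|)$ on some disc in $U$. The two-constants theorem shows that it is $O(|p-p'|^\eps)$ on any given compact subset, for some $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
By Lemma \ref{lem:unif}, the expansion holds uniformly on $M_0$, with bounded coefficients. Put $\lambda=-t$ and collect the terms with a given exponent $e$ as $t^e(c'\log t+c'')$. Let $Sf(t)=f(2t)$. The product of the operators $(S-2^{e'})^2$ over all other exponents $e'>e-1$ annihilates the terms with these exponents. It acts invertibly on the span of $t^e$ and $t^e\log t$.

It follows that each of $c'$, $c''$ equals $h_t+O(t^{-1/4})$ uniformly on $M_0$, where $h_t$ is a combination of a fixed number of the functions $K_N(\cdot,-2^it)$ with coefficients $O(t^{1-e})$. Proposition \ref{prop:deriv}\,a) gives $\|h_t\|_k=O(t^{1-e})$ for \emph{every} $k$. By the interpolation inequality
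$$\|f\|_j\le C\|f\|_0^{1-j/k}\|f\|_k^{j/k},$$
the norm $\|h_{2t}-h_t\|_j$ decays like a power of $t$ once $k$ is large compared with $j$. Summing over dyadic $t$ gives $c',c''\in C^\infty(M)$.

All exponents are negative, so the remainders of the expansion are bounded in $\|\cdot\|_{2k+2}$. In $\|\cdot\|_0$ they decay to arbitrarily high order if enough terms are taken. Interpolating once more gives the expansion in $C^k(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Lemma \ref{lem:fp} yields \eqref{eq:exp}. For $\theta<\pi/2$, integration by parts gives
\begin{equation}\label{eq:contour}
e^{-tA}=(N-1)!\,t^{1-N}\frac i{2\pi}\int e^{-t\lambda}R(\lambda)^N\,d\lambda ,
\end{equation}
where the contour is the boundary of $\Lambda\cap\{|\lambda|\ge r\}$, for any large $r$. On the diagonal the integral converges in $C^{\nu+1}(M)$, so $\TR$ can be taken inside. For small $t$ choose $r=1/t$, insert \eqref{eq:exp} and substitute $\lambda\mapsto\lambda/t$. This gives \eqref{eq:heat}.
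\end{proof}

\section{Determinants and their Relation to Relative Determinants}

\subsection{Regularized Zeta Function and Determinant}
We call $A$ \emph{admissible} if it has no spectrum in $\Lambda$ and each $K_N$ is holomorphic near $\Lambda$ with values in some $C^{\nu+\eps}(M)$. We use the same term for the operators $A+c$.

\begin{theorem}\label{thm:adm}
The operator $A+c$ is admissible for all large $c>0$. If $A$ has no spectrum in $\Lambda$, then $A$ itself is admissible in each of the following cases.
\begin{itemize}
\item[a)] $\phi(t)=o(t)$. This covers fibred cusp structures and $SG$-operators.
\item[b)] $\nu=0$. This covers Monthubert's calculus.
\item[c)] $\cV$ is an edge structure and $A\in\Psi^\mu_{\cl,\cV}(M_0)$.
\item[d)] $w=e^{hd}$, and $A$ is a self-adjoint $\cV$-differential operator with principal symbol $|\xi|_g^2$ which satisfies \eqref{eq:gap}. Here $\theta<\pi/2$ is taken close to $\pi/2$.
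\end{itemize}
\end{theorem}

\begin{proof}
For $\lambda\in\Lambda$ we have $\lambda-c\in\Lambda$ and $|\lambda-c|\ge c\sin\theta$. So the first claim follows from Proposition \ref{prop:deriv}\,a). For the others we verify the hypothesis of Proposition \ref{prop:deriv}\,b) with $k=\nu$. In a)--c), $U$ is the component of the resolvent set containing $\Lambda$. Case a) follows from Lemma \ref{lem:weights}\,b), and in case b) there is nothing to check.

c) Let $1_j$ be the characteristic function of the shell $\{2^j\le w(\cdot,p)<2^{j+1}\}$, with $w$ as in Proposition \ref{prop:ex}\,b). We claim that
\begin{equation}\label{eq:shell}
\|1_iR(\lambda)1_j\|\le C\,2^{-n'|i-j|/2}
\end{equation}
on $L^2$, uniformly in $p$ and locally uniformly on $U$. The proof uses tangential regularity, in the spirit of \cite{Maz}. Passing to adjoints if necessary, we may assume that $j-i$ is large and that the $j$-th shell is not empty. Then $2^jx_p=O(1)$, so $p$ is near the boundary. Choose base coordinates with $y_p=0$, and put
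$$D_l=\delta\,\chi(x/\delta,y/\delta)\,\partial_{y_l},\qquad\delta=c_02^jx_p .$$
Here $\chi$ is a cut-off equal to $1$ on the unit cube, and $c_0$ is so small that $\operatorname{supp}D_l$ avoids the closure of the $j$-th shell.

Smooth functions of $(x/\delta,y/\delta,q)$ with compact support in the first two arguments remain of this kind under $\cV$ and the $D_l$, with bounds independent of $\delta$. The brackets $[D_l,X]$, $X\in\cV$, are combinations of elements of $\cV$ with such coefficients. So the $D_l$ satisfy (T1) and (T2) with weight $1$. By the proof of Proposition \ref{prop:reg}, the iterated commutators of $A$ with the $D_l$ are bounded in $\Psi^\mu_\phi$, uniformly in $p$ and $\delta$. Those of $R(\lambda)$ are then bounded on $L^2$. Indeed, the product formula for them holds for large $\lambda$, and hence on $U$.

If $f$ is supported in the $j$-th shell, then $D_lf=0$. So $u=R(\lambda)f$ satisfies $\|D^\gamma u\|\le C_\gamma\|f\|$. On the box $x,|y_l|\le\delta$ we have $D_l=\delta\partial_{y_l}$. Regard $u$ there as a function of $y$ with values in the $L^2$-space of the remaining variables. Sobolev's inequality gives $\|u(y)\|^2\le C\delta^{-n'}\|f\|^2$. The $i$-th shell lies in the part of the box where $|y|\le C2^ix_p$. Integration in $y$ proves \eqref{eq:shell}.

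On a disc of large $\lambda$, Lemma \ref{lem:weights}\,a) gives \eqref{eq:shell} with $n'+2$ in place of $n'$. By the two-constants theorem, \eqref{eq:shell} holds with $n'+\eps$ on any compact subset of $U$. Schur's test now shows that $R(\lambda)$ is bounded on $w^aL^2$ for $|a|\le n'/2=\nu/2$.

d) We use Agmon's argument \cite{Agm}. For a bounded real function $f$ with $|\nabla f|\le\nu h/2$,
$$\re\langle e^fAe^{-f}u,u\rangle=\langle Au,u\rangle-\big\||\nabla f|u\big\|^2\ge c'\|u\|^2,\qquad c'=c-(\nu h/2)^2>0 .$$
Take $f=a\min(hd(\cdot,p),L)$ with $|a|\le\nu/2$, and let $L\to\infty$. This gives the required bound for $\re\lambda<c'$. Let $U$ be the union of this half-plane and the set of large $\lambda$ in the interior of $\Lambda(\pi/4)$. It contains $\Lambda(\theta)$ for $\theta$ near $\pi/2$.
\end{proof}

\begin{theorem}\label{thm:zeta}
Let $A$ be admissible. Then $\zeta_A(z)=\TR A^{-z}$ exists for $\re z>n/\mu$ and continues meromorphically to $\C$. It has at most simple poles at the points $(n-j)/\mu$, $j\in\N_0$, and is regular at $0$. In particular, \eqref{eq:det} defines $\det A$. The same holds for an admissible $A+c$, with poles among the points $(n-j)/\mu-l$, $l\in\N_0$.
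\end{theorem}

\begin{proof}
For $n/\mu<\re z<N$,
\begin{equation}\label{eq:power}
A^{-z}=\frac{\Gamma(N)}{\Gamma(z)\Gamma(N-z)}\int_0^\infty t^{N-1-z}(A+t)^{-N}\,dt .
\end{equation}
On the diagonal the integral converges in $C^{\nu+\eps}(M)$. By Theorem \ref{thm:kernel} it continues meromorphically to $\re z<N$. It has simple poles at the points $(n-j)/\mu$ and $-l$, and double poles only at those $-l$ with $l\ge1$ and $l\mu\in\N$. The factor $1/\Gamma(z)$ lowers the order by one at $0,-1,-2,\dots$. For $A+c$ replace $\lambda$ by $\lambda-c$ in \eqref{eq:exp} and expand again. No term $(-\lambda)^{-N}\log(-\lambda)$ arises.
\end{proof}

\subsection{Relative Determinants}

\begin{theorem}\label{thm:rel}
Let $\theta<\pi/2$, and let $A$, $A_0$ be regular $\Lambda$-elliptic operators of positive orders without spectrum in $\Lambda$. Suppose that $e^{-tA}-e^{-tA_0}$ is of trace class for all $t>0$. Then $\det(A,A_0)$ exists. If both operators are admissible, then
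$$\det(A,A_0)=\frac{\det A}{\det A_0}.$$
In any case, $\det(A+c)/\det(A_0+c)$ continues holomorphically from large $c$ to a half-plane $\re c>-\delta$, $\delta>0$, and its value at $c=0$ is $\det(A,A_0)$.
\end{theorem}

\begin{proof}
Put $D(t)=e^{-tA}-e^{-tA_0}$. By Lemma \ref{lem:fp}\,b), $\tr D(t)=\TR e^{-tA}-\TR e^{-tA_0}$. This is continuous in $t$, and by \eqref{eq:heat} it has an expansion at $t=0$ without a term $t^0\log t$.

The trace norm of $D(s)$ is lower semicontinuous, so by Baire's theorem it is bounded on some interval. Every large $t$ equals $js$ with $s$ in this interval and $j\in\N$, and
$$D(js)=\sum_{i<j}e^{-isA}D(s)e^{-(j-1-i)sA_0}.$$
Both semigroups decay exponentially, hence $\tr D(t)=O(e^{-\delta t})$ as $t\to\infty$. Thus \eqref{eq:relzeta} continues meromorphically and is regular at $0$. In the same way $\det(A+c,A_0+c)$ exists and is holomorphic for $\re c>-\delta$.

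If $A$ is admissible, we can move the contour in \eqref{eq:contour} to the boundary of the union of $\Lambda$ and a small disc about $0$. Then the diagonal of $e^{-tA}$ decays exponentially in $C^{\nu+\eps}(M)$. We may therefore apply $\TR$ under the integral in $\Gamma(z)A^{-z}=\int_0^\infty t^{z-1}e^{-tA}dt$ for large $\re z$. If $A_0$ is admissible as well, this gives $\zeta(z;A,A_0)=\zeta_A(z)-\zeta_{A_0}(z)$. The last claim follows by applying this to $A+c$ and $A_0+c$.
\end{proof}

\section{Trace Expansions and Determinant in Case $m\ne0$}\label{sec:m}

Let $M$ be tame with $\phi(t)=o(t)$ and $w=\varpi^h$. Assume that $\tau_H=\rho_H(q)/\rho_H(p)$ is bounded by a power of $\varpi$, as in Proposition \ref{prop:ex}\,c) and d). For a tuple $m=(m_H)$ of real numbers $m_H\ge0$ write $\rho^m=\prod\rho_H^{m_H}$. We consider $A=\rho^{-m}P$, where $P$ is regular and $\Lambda$-elliptic of order $\mu>0$, and assume:
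\begin{itemize}
\item[(E)] For each $s$, the operator $P-\lambda\rho^m:H^{s+\mu}\to H^s$ is invertible, with inverse bounded uniformly in $\lambda\in\Lambda$.
\end{itemize}
Then $(A-\lambda)^{-1}=(P-\lambda\rho^m)^{-1}\rho^m$ is $O(\langle\lambda\rangle^{-1})$ on $L^2$. Condition (E) holds for every $\Lambda$-elliptic $SG$-operator with symbol in $S^{\mu,m}_\cl$ and without spectrum in $\Lambda$, because its resolvent is bounded in $S^{-\mu,-m}$; see \cite[Theorem 7.2]{MSS}.

Let $\ell$ be the largest codimension of a corner of $M$, and put
$$\cP=\Big\{\frac{n-j}\mu:j\in\N_0\Big\}\cup\Big\{\frac{\kappa_H-j}{m_H}:j\in\N_0,\ m_H>0\Big\},\qquad z_0=\max\cP .$$

\begin{theorem}\label{thm:m}
The function $\zeta_A(z)=\TR A^{-z}$ continues meromorphically from $\re z>z_0$ to $\C$. Its poles lie in $\cP$ and have order at most $\ell+1$, and at most $\ell$ at the origin. For $N>z_0$ and each $\theta'>\theta$,
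$$\TR(A-\lambda)^{-N}\sim\sum_{z\in\cP\cup-\N_0}u_z\big(\log(-\lambda)\big)(-\lambda)^{z-N},\qquad|\lambda|\to\infty\text{ in }\Lambda(\theta').$$
If $\theta<\pi/2$, then
$$\TR e^{-tA}\sim\sum_{z\in\cP\cup-\N_0}v_z(\log t)\,t^{-z},\qquad t\to0 .$$
Here $u_z$ and $v_z$ are polynomials of degree at most $\ell+1$.

Define $\det A=\exp(-\operatorname{res}_{z=0}\zeta_A(z)/z^2)$ as in \cite{MSS}, and $\det(A,A_0)$ likewise. If $\theta<\pi/2$, then \eqref{eq:ratio} holds for any two such operators whose heat semigroups differ by trace class operators.
\end{theorem}

\begin{proof}
We rescale at the point $p$. Put
$$A_p=\rho(p)^mA=\tau^{-m}P,\qquad Q=P-\eta\tau^m,\qquad R_p(\eta)=(A_p-\eta)^{-1}=Q^{-1}\tau^m$$
for $\eta\in\Lambda$, and let $F(p,\eta)$ be the kernel of $R_p(\eta)^N$ at $(p,p)$. Then
$$K_N(p,\lambda)=\rho(p)^{mN}F(p,\lambda\rho(p)^m).$$
By (E) and Lemma \ref{lem:weights}\,b), $Q^{-1}$ maps $w^aH^s$ to $w^aH^{s+\mu}$ for all $a$ and $s$, uniformly in $p$ and $\eta$. So $\eta\tau^mQ^{-1}=PQ^{-1}-1$ is uniformly bounded on $w^aH^s$.

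Next, $X\log\tau_H$ is a smooth function of $q\in M$ for $X\in\cV$. By (T1) and (T2), a product of $j$ lifts and at least one element of $\cV$ therefore maps $\log\tau_H$ to a function which is $O(w^j)$. The functions $\wt T^\alpha\log\tau_H$ vanish on the diagonal, so integration along a geodesic bounds them by $Cd\,w^{|\alpha|}$. After increasing $h$ by one, we have $\wt T_i\log\tau_H\in\cO^1$.

Hence $\ad^\gamma\tau^m\in\cO^{|\gamma|}\tau^m$, and $(\ad^\gamma Q)Q^{-1}$ is uniformly bounded from $w^aH^s$ to $w^{a+|\gamma|}H^s$. As all weights are now allowed, the proof of Proposition \ref{prop:deriv}\,a) shows that $\|F(\cdot,\eta)\|_k$ is bounded on all of $\Lambda$, for each $k$. By Lemma \ref{lem:unif} and the proof of Theorem \ref{thm:kernel}, $F$ has an expansion of the form \eqref{eq:exp} in $C^\infty(M)$ as $\eta\to\infty$ in $\Lambda(\theta')$.

Define $Z$ by
$$\widehat F(z)=\int_0^\infty t^{N-1-z}F(\cdot,-t)\,dt=\frac{\Gamma(z)\Gamma(N-z)}{\Gamma(N)}Z(z).$$
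By \eqref{eq:power}, the diagonal of $A^{-z}$ is $\rho^{mz}Z(z)$. As in Theorem \ref{thm:zeta}, $Z$ is meromorphic with values in $C^\infty(M)$, has at most simple poles at the points $(n-j)/\mu$, and is regular at $0$. Rotating the ray of integration by $\pm(\pi-\theta')$ gives
\begin{equation}\label{eq:vert}
\|\widehat F(z)\|_k\le Ce^{-(\pi-\theta')|\im z|}
\end{equation}
for $|\im z|\ge1$ in vertical strips in $\re z<N$, for every $\theta'>\theta$.

For $f\in C^\infty(M)$ apply \eqref{eq:parts} with large $k$ to $\int\rho^s\rho^{mz}f\,dv$. In a corner chart and in any given strip, this integral is a holomorphic function of $(s,z)$ divided by a product of factors $s+m_Hz-\kappa_H+j$. At most $\ell$ of them vanish at a given point $(0,z)$. The constant Laurent coefficient $I_z(f)$ in $s$ is therefore meromorphic in $z$, with poles of order at most $\ell$ at the points $(\kappa_H-j)/m_H$. For $|\im z|\ge1$ in a strip it is bounded by a $C^k$-norm of $f$ times a polynomial in $|z|$. Since $\zeta_A(z)=I_z(\tr Z(z))$, the statement on the poles follows.

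For $z_0<c<N$, Mellin inversion gives
$$K_N(\cdot,\lambda)=\frac1{2\pi i}\int_{\re z=c}(-\lambda)^{z-N}\rho^{mz}\widehat F(z)\,dz .$$
On this line the factors with $m_H>0$ have no zeros for $s$ near $[0,\infty)$. So the finite part can be taken under the integral. Using also \eqref{eq:contour} when $\theta<\pi/2$, we obtain
\begin{align*}
\TR(A-\lambda)^{-N}&=\frac1{2\pi i}\int_{\re z=c}(-\lambda)^{z-N}\frac{\Gamma(z)\Gamma(N-z)}{\Gamma(N)}\zeta_A(z)\,dz,\\
\TR e^{-tA}&=\frac1{2\pi i}\int_{\re z=c}t^{-z}\,\Gamma(z)\zeta_A(z)\,dz .
\end{align*}
By \eqref{eq:vert} and Stirling's formula, both lines can be shifted to the left. The residues give the two expansions. The second formula holds for all $c>z_0$, so $\Gamma\zeta_A$ is the Mellin transform of $\TR e^{-tA}$. Lemma \ref{lem:fp}\,b) now gives $\zeta(z;A,A_0)=\zeta_A(z)-\zeta_{A_0}(z)$.
\end{proof}

For $SG$-operators $\ell=1$, so no power of the logarithm beyond the second occurs.

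\section{Determinants on Flat Lie Manifolds}

Let $\alpha$ be irrational and $\omega=e^{2\pi i\alpha}$. Let $M_\alpha$ be the quotient of $\overline\C\times\R$ by $\gamma(u,t)=(\omega u,t+1)$, where $\overline\C$ is the radial compactification. The structure $\cV$ is locally spanned by the constant vector fields. The metric is flat, with injectivity radius at least $1/2$. We take $\rho=\langle u\rangle^{-1}$, and we have $\nu=2$. The numbers in \eqref{eq:beta} are $s_k=|1-\omega^k|$. Every $\beta\in[0,\infty]$ occurs, as one sees by prescribing the continued fraction of $\alpha$.

\begin{theorem}\label{thm:flat}
\textup{a)} If $\beta<\infty$, then $M_\alpha$ is tame with weight $e^{hd}$ for every $h>2\beta$. If $\beta=0$, it is tame with a gauge $\phi(t)=o(t)$.

\textup{b)} If $0<c<4\beta^2$, then $\TR(\Delta+c)^{-z}$ exists for no real $z>3/2$. If $\sum_{k\ge1}s_k^{-2}e^{-k^2/4t}=\infty$, then $\TR e^{-t\Delta}$ does not exist.

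\textup{c)} If $c>4\beta^2$, then
$$\log\det(\Delta+c)=\frac{c^{3/2}}6-\sum_{k\ne0}\frac{e^{-\sqrt c\,|k|}}{|k|\,s_k^2}.$$
For $\beta>0$, the line $\re\sqrt c=2\beta$ is a natural boundary of this function of $\sqrt c$.
\end{theorem}

The operator $\Delta+c$, $c>0$, is elliptic and has no spectrum with respect to every sector $\Lambda(\theta)$. So the conclusion of Theorem \ref{thm:trace} holds for all $\Lambda$-elliptic operators in the calculus if and only if $\beta<\infty$. All of those without spectrum in $\Lambda$ have a determinant if and only if $\beta=0$. Finally, $(\nu h/2)^2$ tends to $4\beta^2$ as $h\downarrow2\beta$, so the constant in \eqref{eq:gap} cannot be lowered.

\begin{proof}
a) Suppose that $s_k\ge c_0e^{-b\phi(|k|)}$ for $k\ne0$, where $\log t=o(\phi(t))$. We show that $M_\alpha$ is tame with $w=\varpi^h$ for every $h>2b$. This suffices. If $\beta<\infty$, take $\phi(t)=t$ and $b>\beta$. If $\beta=0$, take $\phi=\min(t,\psi)$, where $\psi(t)=o(t)$ is a concave majorant of $2\sqrt t$ and of $k\mapsto\log(1/s_k)$.

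Work on the cover $\R^3$, and put $y_k=q-\gamma^kp$, so that $d=\min|y_k|$. Choose a smooth $\chi\ge0$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1/4,\infty)$. Let
$$\chi_k=\prod_{j\ne k}\chi\big(\langle y_k\rangle-\langle y_j\rangle\big),\qquad\pi_k=\chi_k\Big/\sum_j\chi_j .$$
The denominator is at least $1$. Only the $O(1+d)$ indices with $|y_j|\le d+2$ are involved, and $\pi_0=1$ at $q=p$. For a smooth field $T$ on $M_\alpha$ let $e_k=T(\gamma^kp)\in\R^3$ and $W=\sum\pi_ke_k$. This descends to a lift, which satisfies (T0).

Near a given point, relabel so that $|y_0|=d$, and use $(p,y_0)$ as coordinates. Then
$$\wt T=T+\sum_j\pi_j(e_j-e_0)\cdot\partial_{y_0}.$$
Let $p=(u,t)$. For an index $j\ne0$ that is involved, both $|j|$ and $s_j|u|$ are at most $2d+2$. Hence $s_j\langle u\rangle=O(1+d)$ and $\langle u\rangle=O((1+d)\varpi^{2b})$. Now
$$y_j-y_0=\big((1-\omega^j)u,-j\big),\qquad e_j-e_0=\big((\omega^j-1)T^u(p),0\big),$$
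where the component $T^u$ is a symbol of order two in $u$. Each application of a field $T$ raises the symbol order by one. Up to powers of $1+d$, a product of $i$ such fields therefore bounds $y_j$ by $\varpi^{2bi}$ and $e_j-e_0$ by $\varpi^{2b(i+1)}$. Together with \eqref{eq:transl}, this gives (T1) and (T2), since the powers of $1+d$ are absorbed by taking $h>2b$.

b) On $\R^3$ the operators in question have a positive, bounded, exponentially decaying kernel $G(|y|)$. The diagonal on $M_\alpha$ is $G(0)+f(u)$, where
$$f(u)=\sum_{k\ne0}G\Big(\sqrt{k^2+s_k^2|u|^2}\Big).$$
For $e^{-t\Delta}$ a Gaussian integral gives
\begin{equation}\label{eq:gauss}
\int f\,du=(4\pi t)^{-1/2}\sum_{k\ne0}s_k^{-2}e^{-k^2/4t}.
\end{equation}
For $(\Delta+c)^{-z}$ we integrate this against $t^{z-1}e^{-ct}/\Gamma(z)$. The $k$-th term becomes $s_k^{-2}e^{-\sqrt c|k|+O(1+\log|k|)}$. Thus $f\notin L^1$ under either hypothesis.

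The constant $G(0)$ contributes $2\pi G(0)/(s-2)$ to the integral against $\rho^s$. Suppose that $\Phi(s)=\int\langle u\rangle^{-s}f\,du$ continues meromorphically along $[0,\infty)$. It is the Laplace transform of a positive measure in $\log\langle u\rangle$, with abscissa of convergence $s_*\in[0,2]$. By Landau's theorem $s_*$ is singular, hence a pole of some order $j\ge1$. Karamata's Tauberian theorem (see \cite{Wid} for both results) gives
$$\int_{\langle u\rangle\le R}\langle u\rangle^{-s_*}f\,du\sim C(\log R)^j,\qquad C>0 .$$
In particular, the integral of $f$ over $R\le\langle u\rangle\le R^2$ tends to infinity with $R$.

Now let $Q$ be the denominator of a convergent of $\alpha$. Then $s_k\ge2/Q$ for $0<|k|<Q$. If $|u|\ge Q^2/2$, we therefore have $k^2+s_k^2|u|^2\ge Q^2$ for all $k\ne0$, and so $f(u)\le Ce^{-c'Q}$. For $R=Q^2$ the above integral is $O(Q^8e^{-c'Q})$. This is a contradiction.

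c) The determinant exists by a) and Theorem \ref{thm:adm}\,d). Now $f$ is integrable, and $\fp1=-\pi$. By \eqref{eq:gauss},
$$\Gamma(z)\zeta_{\Delta+c}(z)=-\frac{\pi\,\Gamma(z-\frac32)}{(4\pi)^{3/2}}c^{\frac32-z}+\sum_{k\ne0}\frac1{s_k^2}\int_0^\infty\frac{t^{z-1}}{\sqrt{4\pi t}}\,e^{-ct-k^2/4t}\,dt .$$
The value at $z=0$ is $\zeta'_{\Delta+c}(0)$, and the integral equals $e^{-\sqrt c|k|}/|k|$ there. This gives the formula.

The series is a power series in $e^{-\sqrt c}$ with radius of convergence $e^{-2\beta}$. The terms with $s_k\ge e^{-\beta k/2}$ form a series of larger radius. For two of the remaining indices $k<k'$ we have $s_{k'-k}\le s_k+s_{k'}<2e^{-\beta k/2}$, so their gaps tend to infinity. Fabry's gap theorem finishes the proof.
\end{proof}

\section{Appendix: Uniform Operators, Commutators, and the Parametrix}

\subsection{The Uniform Calculus and Weights}
The space $\Psi^\mu_\phi$ consists of the sums $A'+S$ of the following kind. The kernel of $A'$ is supported within a fixed small distance of the diagonal, and its symbols in normal coordinates are bounded in $S^\mu$ as the centre varies. The operator $S$ has a smooth kernel $k$, and for all $j$ and $a$ the integral of $|\nabla^jk|\varpi^a$ in either variable is bounded in the other.

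An operator is \emph{classical} if its symbols are bounded in $S^\mu_\cl$. It is \emph{$\Lambda$-elliptic} if its principal symbol satisfies $|(a_\mu-\lambda)^{-1}|\le C(|\xi|^\mu+|\lambda|)^{-1}$ for $\lambda\in\Lambda$ and $\xi\ne0$. The usual composition and Sobolev mapping properties hold, see \cite{Kor,Shu}; for the terms $S$ one uses Schur's test.

Let $A$ be $\Lambda$-elliptic, and let $\chi(\xi)$ be a zero-excision function equal to $1$ for $|\xi|\ge1$. Quantizing $\chi(a_\mu-\lambda)^{-1}+(1-\chi)(1-\lambda)^{-1}$ in a uniform atlas inverts $A-\lambda$ up to an error $O(|\lambda|^{-\min(1,1/\mu)})$. Hence, for large $\lambda\in\Lambda$,
\begin{equation}\label{eq:resolvent}
\|R(\lambda)\|_{H^s\to H^{s+t\mu}}\le C|\lambda|^{t-1},\qquad0\le t\le1 .
\end{equation}

If a function varies by $O(\eps)$ on unit balls, then averaging with a uniform partition of unity changes it by $O(\eps)$ and makes all derivatives of positive order $O(\eps)$. We tacitly replace $\log w(\cdot,p)$ and $\log\varpi(\cdot,p)$ by such regularizations. The next lemma is a form of the Combes--Thomas estimate \cite{CT}.

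\begin{lemma}\label{lem:weights}
\textup{a)} Let $A$ be $\Lambda$-elliptic and $w$ a weight. For given $a$ and $s$, the operator $R(\lambda):w^aH^s\to w^aH^{s+\mu}$ is bounded uniformly in $p$ and in large $\lambda\in\Lambda$.

\textup{b)} Let $\phi(t)=o(t)$ and $P\in\Psi^\mu_\phi$. Let $V$ be a multiplication operator such that $P-V:H^{s+\mu}\to H^s$ is invertible. Then $P-V:\varpi^aH^{s+\mu}\to\varpi^aH^s$ is invertible for all $a$. The bound for the inverse is uniform in $p$, and depends on $V$ only through the norm of the unweighted inverse.
\end{lemma}

\begin{proof}
Let $f$ be real, with $|f(q)-f(q')|\le C_0(1+\phi(d(q,q')))$ and $|\nabla^jf|\le C_j\eps$ for $j\ge1$, where $\eps\le1$. The kernel of $e^fPe^{-f}-P$ is that of $P$ multiplied by $e^{f(q)-f(q')}-1$. This factor vanishes on the diagonal. It is $O(\eps)$, with all derivatives, on each set $\{d\le L\}$, and it is $O(e^{-\phi(L)}\varpi^{C_0+1})$ elsewhere. So $e^fPe^{-f}-P$ is bounded in $\Psi^{\mu-1}_\phi$, and tends to zero there as $\eps\to0$, uniformly in $f$.

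For a) take $P=A$ and $f=-a\log w$, and use \eqref{eq:resolvent} and a Neumann series. For b) let $f$ be a regularization of $-a\min(\phi(d),\eps d)$, where $d=d(\cdot,p)$ and $\eps$ is small. It differs from $-a\log\varpi$ by a bounded function, since $\phi(t)=o(t)$. A Neumann series applies again.
\end{proof}

\subsection{Commutators}\label{sec:comm}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
By \cite[Section 3]{ALN}, the calculus is the image of the compactly supported calculus on an integrating groupoid. In exponential coordinates near the units, its elements are thus finite sums of operators
\begin{equation}\label{eq:B}
Bu(q)=\int_{\R^n}k(q,v)\,(e^{v\cdot Y}u)(q)\,dv
\end{equation}
and of products $Be^{Z_1}\cdots e^{Z_r}$, with $B$ of order $-\infty$ and $Z_i\in\cV$. Here $Y_1,\dots,Y_n\in\cV$ form a frame near the $q$-support of $k$. The distribution $k$ is supported in small $v$, and its Fourier transform in $v$ is a classical symbol of order $\mu$ depending smoothly on $q\in M$.

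Conjugation by $e^Z$, $Z\in\cV$, preserves $\cV$, and
\begin{equation}\label{eq:duhamel}
[\wt T_i,e^Z]=Z'e^Z,\qquad Z'=\int_0^1e^{tZ}[\wt T_i,Z]e^{-tZ}\,dt .
\end{equation}
We first note that $e^Z\cO^j\subset\cO^j$, uniformly for $Z$ in bounded sets. The flow changes $w$ by a bounded factor, which settles derivatives involving no lift. In general, move the first lift that acts past $e^Z$ by \eqref{eq:duhamel}. By (T1) and (T2), the result is a sum of integrals of products of translates of functions whose indices add up to $j+1$. Induction on the number of lifts proves the claim. In particular, $Z'\in\cO^1\cV$.

Now allow $k$ in \eqref{eq:B} to depend on $p$, with symbol seminorms satisfying the estimates of $\cO^j$. For $Z=v\cdot Y$ we have $Z'=\sum v_aZ'_a$, where $Z_a'\in\cO^1\cV$ depends smoothly on $v$. On the support of $k$, every $X\in\cV$ satisfies
$$Xe^{v\cdot Y}=\sum_bg_b(q,v)\,\partial_{v_b}e^{v\cdot Y}$$
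with $g_b$ smooth up to the boundary. Indeed, the fields $(\partial_{v_b}e^{v\cdot Y})e^{-v\cdot Y}\in\cV$ equal $Y_b$ at $v=0$, and so form a frame for small $v$. Integration by parts shows that $\ad_iB$ is again of the form \eqref{eq:B}, with $k$ replaced by
$$\wt T_ik-\sum_{a,b}\partial_{v_b}(v_az_{ab}k),\qquad z_{ab}\in\cO^1 .$$
This has order $\mu$ and satisfies the estimates of $\cO^{j+1}$.

For the products $Be^{Z_1}\cdots e^{Z_r}$, move the additional fields $Z'$ to the left by conjugation and absorb them into $B$, which has order $-\infty$. By induction, $w^{-|\alpha|}\ad^\alpha A$ has uniformly bounded local symbols, and its kernel is supported within a fixed distance of the diagonal.
\end{proof}

\subsection{The Uniform Expansion}
On closed manifolds, expansions of the following type are due to Grubb and Seeley \cite{GS}. We include a proof, since we need real orders and uniformity.

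\begin{lemma}\label{lem:unif}
Let $A_p$ be either the operator $A$ of Section \ref{sec:res} or the operator $\tau^{-m}P$ of Section \ref{sec:m}. The kernel of $(A_p-\lambda)^{-N}$ at $(p,p)$ has an expansion of the form \eqref{eq:exp} in each sector $\Lambda(\theta')$, $\theta'>\theta$. The coefficients are bounded and the remainder estimates are uniform in $p\in M_0$.
\end{lemma}

\begin{proof}
All estimates are uniform in $p$, which we drop from the notation. In both cases $R=R(\lambda)$ is a left inverse of $A-\lambda$ on functions decaying faster than all powers of $\varpi$. For some $a_0\ge0$ it satisfies $|Ru(p)|\le C\|u\|_{\varpi^{-a_0}H^n}$, uniformly in large $\lambda\in\Lambda$.

Use normal coordinates $x$ at $p$, and cut-offs $\psi_0,\psi_1$ with $\psi_0=1$ near $0$ and $\psi_1=1$ near $\operatorname{supp}\psi_0$. Put $e_\xi=\psi_0e^{ix\xi}$ and $\sigma(B)(\xi)=(Be_\xi)(p)$. Let $a$ be the formal symbol of $A$, and $b=\sum b_j$ Seeley's formal inverse of $a-\lambda$. Thus $b_j$ is homogeneous of degree $-\mu-j$ in $(\xi,\lambda^{1/\mu})$, and $\chi b_j$ is bounded in $S^{-\mu-j}$ uniformly in $\lambda\in\Lambda$.

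Fix $L\in\N$ and an integer $J>L\mu+2n$. For $B=\psi_1\operatorname{Op}(\chi\sum_{j<J}b_j)$ we have $(A-\lambda)Be_\xi=e_\xi-Ee_\xi$, where $E:H^s\to\varpi^{-a'}H^{s+J}$ is bounded uniformly in $\lambda$, for all $a'$ and $s$. The left inverse property gives
$$Re_\xi=-\sum_{l<L}\lambda^{-l-1}A^le_\xi+\lambda^{-L}\big(A^LBe_\xi+RA^LEe_\xi\big).$$
The term $RA^LEe_\xi$ is $O(\langle\xi\rangle^{n+L\mu-J})$ at $p$. The formal symbols satisfy the corresponding identity
$$b=-\sum_{l<L}\lambda^{-l-1}a^{\#l}+\lambda^{-L}a^{\#L}\#b .$$
Subtracting its first $J$ homogeneous components, we obtain
$$\sigma(R)-\chi\sum_{j<J}b_j=\sum_{l<L}\lambda^{-l-1}g_l(\xi)+O\big(|\lambda|^{-L}\langle\xi\rangle^{n+L\mu-J}\big),$$
with $g_l=O(\langle\xi\rangle^{l\mu-J})$ independent of $\lambda$.

Differentiate $N-1$ times in $\lambda$, using Cauchy's estimates, and integrate in $\xi$. Since $\partial_\lambda^{N-1}R=(N-1)!R^N$, the kernel of $R^N$ at $(p,p)$ equals
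$$\frac{(2\pi)^{-n}}{(N-1)!}\sum_{j<J}\int\chi\,\partial_\lambda^{N-1}b_j(0,\xi,\lambda)\,d\xi+\sum_{l<L}d_l\lambda^{-l-N}+O(|\lambda|^{-L-N+1}),$$
with bounded $d_l$.

It remains to expand the integrals. Put $\lambda=-t$ and split the domain at $|\xi|=c_0t^{1/\mu}$, with $c_0$ small. By homogeneity, the outer part is a constant multiple of $t^{(n-j)/\mu-N}$. On the inner part we have the geometrically convergent series
$$b_j=-\sum_{l\ge0}\lambda^{-l-1}(a^{\#l})_j,$$
where $(a^{\#l})_j$ is homogeneous of degree $l\mu-j$ in $\xi$. Integrate its derivative term by term in polar coordinates. The upper limit contributes another multiple of $t^{(n-j)/\mu-N}$, and the lower limit contributes a convergent series in the powers $t^{-l-N}$. A term $t^{-l-N}\log t$ appears only if $l\mu-j=-n$. For $l=0$ it vanishes, since $(a^{\#0})_n=0$. By the identity theorem, this representation extends from $\lambda=-t$ to all large $\lambda\in\Lambda$. As $L$ was arbitrary, the lemma follows.
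\end{proof}

\end{document}
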